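\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Exa}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\begin{document}

\title{The generalized Whitham flow via univalent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
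In this paper we give a short proof of the theorem of Heller, Heller and Schmitt that the spectral data of homogeneous and of 2-lobed Delaunay CMC tori in $S^3$ can be deformed towards higher genus. We encode the spectral data in one holomorphic function on the disc, which is univalent for these tori. The linearized closing conditions then ask for a holomorphic function with prescribed real part, and a single use of the implicit function theorem gives all three flows. An explicit potential produces the CMC surfaces and shows that they close at rational times.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Closed surfaces of constant mean curvature (CMC) in the $3$-sphere are well understood in genus one, where Hitchin \cite{Hi}, Pinkall and Sterling \cite{PiSt} and Bobenko \cite{Bo} reduced their construction to algebraic data on a spectral curve. In higher genus the first examples are due to Lawson \cite{L}. For symmetric surfaces a spectral curve theory was developed in \cite{He,HH}, but its unitarity condition is no longer explicit.

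Heller, Heller and Schmitt \cite{HHS} solved this condition perturbatively, by opening four cone points of weight $\rho$ on a CMC torus. Their main result \cite[Theorems 4.1 and 4.2]{HHS} is the short time existence and local uniqueness of this \emph{generalized Whitham flow}. There is one flow from each homogeneous torus of conformal type $\tau\in i[1,\sqrt3)$, and there are two, a stable and an unstable one, from each 2-lobed Delaunay torus. At rational times they yield closed branched CMC surfaces. The method was extended to further symmetry types in \cite{HHS2}, and a different starting point, a pair of spheres, is treated in \cite{HHT}.

In the Delaunay case the proof in \cite{HHS} moves the spectral curve, solves an auxiliary differential equation for a residue, and needs two non-degeneracy lemmas. These rest on the quaternionic Pl\"ucker formula, on the monotonicity of the Willmore energy and of the conformal type along the Delaunay family, and on an analysis of elliptic functions. The surfaces are then obtained from a lifting theorem for curves in the moduli space of flat connections.

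In this paper we prove the same result (Theorem \ref{main} and Corollary \ref{cor}) without these steps. Our unknown is the function $X=\cos(2|\tau|\chi)$, where $\chi$ is the map from the spectral curve to the Jacobian. It lives on a fixed disc and determines the spectral curve. The residue condition is removed by subtracting a cotangent, after which the two Delaunay flows are the halves $\nu>0$ and $\nu<0$ of a single analytic curve of solutions. For the initial tori $X$ is univalent, and this makes the linearization explicitly invertible. Apart from the formulas for the initial data we quote two classical results: the local representation of Dorfmeister, Pedit and Wu, and the uniqueness part of the Mehta--Seshadri theorem.

Several ingredients are borrowed. The abelianized connections come from \cite{He,HH}, and the idea of using the implicit function theorem in $\rho$ is that of \cite{HHS}; see also \cite{T,HHT}. Traces and reflections on the once-punctured torus are used in \cite{BDHH}. Our linearization is the Polubarinova--Galin equation of Hele-Shaw flow, and a form of the Whitham equation in \cite{KSS}. The links of Hele-Shaw flow with Whitham theory and with holomorphic discs are due to \cite{KMWZ} and \cite{RW}, respectively.

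The paper is organized as follows. Section \ref{sec1} recalls the local theory. In Section \ref{sec2} we prove univalence for the initial tori. In Section \ref{sec3} we rewrite the closing conditions in terms of $X$ and construct the surfaces. The flow is obtained in Section \ref{sec4}; its existence and uniqueness use only Lemmas \ref{univalent}, \ref{unitary} and \ref{reduction}.

\section{CMC surfaces from holomorphic potentials}\label{sec1}

We write $D_R=\{\lambda\in\C\mid|\lambda|<R\}$, $\sigma_3=\diag(1,-1)$, and identify $S^3=\SU(2)$. A loop in $\SL(2,\C)$ is called \emph{positive} if it extends holomorphically to the closed unit disc and is lower triangular at $\lambda=0$.

\begin{The}[\cite{DPW}; see \cite{SKKR} for $S^3$]\label{dpw}
Let $\eta$ be a holomorphic $\mathfrak{sl}(2,\C)$-valued $1$-form on a simply connected Riemann surface, depending holomorphically on $\lambda\in D_R\setminus\{0\}$, $R>1$, with
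\begin{equation}\label{potential}
\eta=\lambda^{-1}\mat{0&0\\ \beta_1&0}+\mat{*&\beta_2\\ *&*}+O(\lambda),\qquad\beta_1\not\equiv0 .
\end{equation}
Let $\Psi$ solve $d\Psi=\Psi\eta$, with a real analytic loop in $\SL(2,\C)$ as initial value. Then $\Psi=FB$ with unique smooth factors such that $F$ is unitary for $\lambda\in S^1$ and $B$ is positive with positive diagonal at $\lambda=0$. For $\lambda_1\ne\lambda_2\in S^1$ the map $f=F^{\lambda_1}(F^{\lambda_2})^{-1}$ is conformal with constant mean curvature $H=i\frac{\lambda_1+\lambda_2}{\lambda_1-\lambda_2}$ and associated family $d+F^{-1}dF$. Its metric is a smooth positive multiple of $|\beta_1|^2$, and its Hopf differential is $i(\lambda_1^{-1}-\lambda_2^{-1})\beta_1\beta_2$ up to a non-zero real constant.
\end{The}

The orders of $\beta_1$ and $\beta_2$ at a point are the branch order and the umbilic order of $f$.

\begin{Rem}\label{gauge}
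Let $M$ be a unitary loop and let $C$ be a positive loop, which may depend on the point of the surface. By uniqueness of the factorization, replacing $\Psi$ by $M\Psi C$ replaces $f$ by $M^{\lambda_1}f(M^{\lambda_2})^{-1}$.
\end{Rem}

\section{The initial tori}\label{sec2}

Let $\tau=it$ with $t>0$, $L=\Z+\tau\Z$ and $T^2=\C/2L$. Put
\[
\gamma=\frac{\pi}{2t},\qquad \Lambda=\gamma\Z+\frac{\pi i}{2}\Z,\qquad \chi_*=\frac\gamma2+\frac{\pi i}{4}.
\]
Flat line bundles $d+\alpha\,dw-\chi\,d\bar w$ on $T^2$ are classified by $(\chi,\alpha)$ modulo $\{(\kappa,\bar\kappa)\mid\kappa\in\Lambda\}$, and $\mathrm{Jac}(T^2)=\C/\Lambda$. We recall the spectral data of the initial tori \cite{Hi,KSS} in the normalization of \cite[\S2]{HHS}. We write $\mu=\alpha-\chi$ throughout.

The \emph{homogeneous tori} with $1\le t<\sqrt3$ have spectral curve $\xi^2=\lambda$ and
\[
\chi=a\xi,\qquad \alpha=a\xi^{-1},\qquad a=|\chi_*|=\tfrac\gamma2\sqrt{1+t^2}<\gamma .
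\]
The \emph{2-lobed Delaunay tori} depend on $r\in(0,1)$. Their spectral curve and data are
\[
\mu^2=a^2\Big(\lambda+\frac1\lambda-r-\frac1r\Big),\qquad
d\chi=\frac{a^2(b-\lambda)}{2\mu}\,\frac{d\lambda}{\lambda},\qquad\alpha=\chi+\mu ,
\]
with $\chi=0$ over $\lambda=0$. The constant $b$ is fixed by $\int_r^{1/r}d\chi=0$. The constants $a,t>0$ are fixed by $\int_0^r d\chi=\pm\gamma$ and by requiring $\chi$ to take the value $\chi_*$ over $S^1$. Over the unit disc this curve is an annulus, and $\chi$ has period $2\gamma$ along its core.

In both cases $X_0=\cos(2t\chi)$ is a holomorphic function of $\lambda$ near the closed unit disc. It has real Taylor coefficients, and $X_0(0)=1$.

\begin{Lem}\label{univalent}
Over the closed unit disc $|\Im\chi|<\frac\pi2$. Over $S^1$ we have $\alpha=\bar\chi$ and $\chi\notin\Lambda$. The function $X_0$ is injective near the closed unit disc. It omits $-1$ there in the homogeneous case, and $X_0(r)=-1$ in the Delaunay case.
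\end{Lem}

\begin{proof}
The homogeneous case follows from $a<\gamma\le\frac\pi2$ and $2ta<\pi$.

In the Delaunay case put $c=\frac12(r+r^{-1})$. The number $b$ is the mean of $\lambda$ over $[r,1/r]$ for the measure $|d\lambda/\lambda\mu|$. This measure is invariant under $\lambda\mapsto1/\lambda$, so $b$ is also the mean of $\frac12(\lambda+\lambda^{-1})$. Hence $1<b<c$, and
\[
d(\alpha+\chi)=\frac{a^2(2b-\lambda-\lambda^{-1})}{2\mu}\,\frac{d\lambda}\lambda
\]
has integral zero over $[r,1]$. Along $\lambda=e^{i\theta}$ this form is real and $\mu$ is imaginary. Therefore $\alpha=\bar\chi$ there, $\Re\chi\equiv\gamma \bmod 2\gamma$ at $\theta=0$, and
\[
|\Im\chi|=\frac{a}{\sqrt2}\sqrt{c-\cos\theta},\qquad
\Big|\frac{d\Re\chi}{d\theta}\Big|=\frac{a}{\sqrt8}\,\frac{b-\cos\theta}{\sqrt{c-\cos\theta}} .
\]
So on each boundary circle of the annulus $\Im\chi\neq0$, and $\Re\chi$ runs strictly monotonically through one period. As $1<b<c$, its speed is even in $\theta$ and increasing on $[0,\pi]$. It therefore reaches $\pm\gamma/2$ at an angle $\theta_*\in(\frac\pi2,\pi)$, where $|\Im\chi|=\frac\pi4$. By the maximum principle, over the whole disc
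\[
|\Im\chi|\le\frac\pi4\sqrt{\frac{c+1}{c-\cos\theta_*}}<\frac{\pi}{4}\sqrt2<\frac\pi2 .
\]
Finally, $\cos(2t\,\cdot)$ is univalent on $\{\Im\chi>0\}/2\gamma\Z$. Thus $X_0$ is injective on $S^1$ with non-zero derivative, and the argument principle completes the proof.
\end{proof}

From now on $R>1$ is any radius sufficiently close to $1$, depending only on the initial torus.

\section{Spectral data with weight}\label{sec3}

We first describe the flat connections for a fixed value of $\lambda$, then the families of them, and finally the surfaces.

\subsection{The connections}
Let $\vartheta$ be the theta function with simple zeros on $L$ and with $\vartheta(w+1)=\vartheta(w)$, $\vartheta(w+\tau)=-e^{-2\pi iw}\vartheta(w)$. For $\chi\notin\Lambda$ the function
\[
\varphi_\chi(w)=\frac{\vartheta'(0)\,\vartheta(w-\chi/\gamma)}{\vartheta(w)\,\vartheta(-\chi/\gamma)}
\]
is characterized by having simple poles on $L$ and no others, residue $1$ at $0$, and multipliers $1$ and $e^{4it\chi}$ along $1$ and $\tau$. Hence
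\begin{equation}\label{phi}
\begin{gathered}
\varphi_{\chi+\gamma}=\varphi_\chi,\qquad \varphi_{\chi+\pi i/2}=e^{2\pi iw}\varphi_\chi,\\
\varphi_{-\chi}(w)=-\varphi_\chi(-w),\qquad\varphi_{\bar\chi}(w)=\overline{\varphi_\chi(\bar w)}.
\end{gathered}
\end{equation}
As a function of $\chi$ it has a simple pole at each $\kappa\in\gamma\Z$, with residue $-\gamma$ independent of $w$. For $|\rho|<\frac12$ let
\[
\omega=\mat{\mu&\rho\varphi_\chi\\ \rho\varphi_{-\chi}&-\mu}dw,\qquad K=\exp(-2it\chi\sigma_3).
\]
Then $\omega(w+1)=\omega(w)$ and $\omega(w+\tau)=K^{-1}\omega(w)K$, so $d+\omega$ is a logarithmic connection on the once-punctured torus $\C/L$. The gauge $\exp(\chi(w-\bar w)\sigma_3)$ turns it into the doubly periodic connection $\hat\nabla^{\chi,\alpha}$ of \cite[\S3.1]{HHS}.

Let $A_1,A_2$ be the monodromies along the horizontal and the vertical loop through $\frac{1+\tau}2$. They are holomorphic in $(\rho,\chi,\alpha)$, and their commutator has trace $2\cos2\pi\rho$. For $\rho=0$,
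\[
A_1=\exp((\alpha-\chi)\sigma_3),\qquad A_2=\exp(it(\alpha+\chi)\sigma_3).
\]
A parabolic bundle carries at most one compatible unitary flat connection \cite{MS}. So for given $\rho$ and $\chi\notin\Lambda$ there is at most one $\alpha$ for which the monodromy is unitarizable. We denote it by $\alpha^u_\rho(\chi)$.

\begin{Lem}\label{unitary}
\begin{enumerate}
\item[(i)] $\alpha^u_\rho(\chi)$ exists and is real analytic for $(\rho,\chi)$ in a neighborhood of $\{0\}\times(\C\setminus\Lambda)$, and $\alpha^u_0(\chi)=\bar\chi$.
\item[(ii)] It is even in $\rho$ and odd in $\chi$. Moreover $\alpha^u_\rho(\bar\chi)=\overline{\alpha^u_\rho(\chi)}$, and $\alpha^u_\rho(\chi+\kappa)=\alpha^u_\rho(\chi)+\bar\kappa$ for $\kappa\in\Lambda$.
\item[(iii)] If $\chi\in\chi_*+\Lambda$ and $\alpha=\alpha^u_\rho(\chi)$, then $A_1^2=A_2^2=-\Id$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) At $(0,\chi,\bar\chi)$ with $\chi\notin\Lambda$, one of the $A_j$ has distinct eigenvalues, say $A_1$; the other case is symmetric. Nearby, write $A_1=\diag(l,l^{-1})$ and $A_2=\left(\begin{smallmatrix}p&q\\q'&p'\end{smallmatrix}\right)$ in an eigenbasis. The trace of the commutator gives
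\[
qq'(l-l^{-1})^2=4\sin^2\pi\rho .
\]
For $\rho=0$ the equations $\log|l|=\log|p/p'|=0$ read $\Re(\alpha-\chi)=\Im(\alpha+\chi)=0$. By the implicit function theorem they determine $\alpha$ as a real analytic function of $(\rho,\chi)$. For small $\rho\ne0$ this solution has $qq'<0$ and $pp'=1+qq'>0$, hence $p'=\bar p$. A diagonal conjugation achieves $q'=-\bar q$, and then $A_1,A_2\in\SU(2)$.

(ii) Changing the sign of $\rho$, or of $(\chi,\alpha)$, conjugates the connection by a constant matrix. By \eqref{phi}, replacing $(\chi,\alpha)$ by
\[
(\chi+\gamma,\alpha+\gamma),\qquad(\chi+\tfrac{\pi i}2,\alpha-\tfrac{\pi i}2),\qquad(\bar\chi,\bar\alpha)
\]
replaces $(A_1,A_2)$, up to conjugation, by $(A_1,-A_2)$, $(-A_1,A_2)$ and $(\bar A_1,\bar A_2^{-1})$, respectively. For the second use the gauge $\exp(-\pi iw\sigma_3)$, and for the third the reflection $w\mapsto\bar w$. All these operations preserve unitarizability.

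(iii) We have $\chi_*=\bar\chi_*+\frac{\pi i}2=\gamma-\bar\chi_*$. By the rules just listed, the real numbers $\tr A_1$ and $\tr A_2$ equal their negatives.
\end{proof}

\subsection{The closing conditions}
Following \cite[Theorem 3.2]{HHS}, \emph{spectral data of weight $\rho$} consist of a double covering $\lambda\colon\Sigma\to D_R$ branched over $0$, an odd holomorphic map $\chi\colon\Sigma\to\C/\Lambda$ and an odd meromorphic lift $(\chi,\alpha)$ to the space of flat line bundles, such that:
\begin{enumerate}
\item $\chi=0$ over $\lambda=0$;
\item $\alpha$ has a simple pole over $\lambda=0$;
\item $\alpha=\bar\kappa\pm\frac{\gamma\rho}{\chi-\kappa}+O(\chi-\kappa)$ at every other point where $\chi=\kappa\in\Lambda$, and $\alpha$ has no further poles;
\item $\alpha=\alpha^u_\rho(\chi)$ over $S^1$;
\item $\chi\in\chi_*+\Lambda$ over two distinct points $\lambda_1,\lambda_2\in S^1$.
\end{enumerate}

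\begin{Rem}
Condition (3) makes the connections extend to the lattice points; see Lemma \ref{explicit}. The constant printed in \cite{HHS} is $4\gamma$ in place of $\gamma$, which is its value in the coordinates of \cite{HH}, where the torus has half the size. The existence and uniqueness proof below works for either constant.
\end{Rem}

Fix an initial torus. Spectral data are \emph{close} to it if $\chi$ lifts to an odd map into $\C/2\gamma\Z$ and $X=\cos(2t\chi)$ is uniformly close to $X_0$ on $D_R$. Put $s=\sin(2t\chi)$. By Lemma \ref{univalent} and Rouch\'e's theorem, $|\Im\chi|<\frac\pi2$ and $1-X^2$ has only simple zeros. These are $0$ and, in the Delaunay case, one more point, which we again call $r$. Thus $X$ determines $\Sigma$ and $\chi$ through
\[
\Sigma\colon\ s^2=1-X^2,\qquad e^{2it\chi}=X+is,
\]
and $\chi\in\Lambda$ only at the branch points. Let $\nu=\pm\rho$, with the sign that occurs in (3) at $r$. In the homogeneous case let $\nu=\rho$. By Lemma \ref{unitary},
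\begin{equation}\label{defP}
\mathcal P_\nu(X)=\frac{\alpha^u_\nu(\chi)-\chi}{s}-\frac{\pi\nu X}{s^2}
\end{equation}
is a well-defined real analytic function of $(\nu,X)$ near $\{0\}\times X_0(S^1)$, and $\mathcal P_\nu(\bar X)=\overline{\mathcal P_\nu(X)}$. Put $X_*=i\sinh\frac{\pi t}2$.

\begin{Lem}\label{reduction}
For small $\nu$, spectral data close to the initial torus correspond bijectively to holomorphic functions $X$ close to $X_0$, with $X(0)=1$, such that
\begin{enumerate}
\item[(a)] $\lambda\,\mathcal P_\nu(X(\lambda))$ extends holomorphically from $S^1$ to $D_R$;
\item[(b)] $X$ takes the values $X_*$ and $-X_*$ on $S^1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Odd lifts $\alpha$ correspond to meromorphic functions $P(\lambda)$ by
\[
\alpha=\chi+sP+\pi\nu\cot(2t\chi).
\]
At $\kappa\in\gamma\Z$ the last term is $\frac{\gamma\nu}{\chi-\kappa}+O(\chi-\kappa)$. So (3) says that $P$ is holomorphic for $\lambda\ne0$, and (4) says that $P=\mathcal P_\nu(X)$ on $S^1$. Condition (2) says that $P$ has a simple pole at $0$; the residue is automatically non-zero, being close to that of the torus. In the strip $|\Im\chi|<\frac\pi2$ we have $\chi\in\chi_*+\Lambda$ exactly if $X=\pm X_*$. Since $X$ is injective on $S^1$, (5) is equivalent to (b).
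\end{proof}

\subsection{The surfaces}
In the rest of this section $\rho>0$ is small, and the spectral data are close to an initial torus and \emph{real}, that is, $X(\bar\lambda)=\overline{X(\lambda)}$. In particular $\lambda_2=\bar\lambda_1$. Put $u=s$ if $\nu>0$, and $u=\lambda/s$ if $\nu<0$. Let $\varphi^{\ev}$ and $\varphi^{\od}$ be the even and odd parts of $\varphi_\chi$ with respect to $\chi$. Conjugation by $G=\left(\begin{smallmatrix}u&u\\1&-1\end{smallmatrix}\right)$ gives
\begin{align*}
\eta&=G\omega G^{-1}=\mat{\rho\varphi^{\ev}&u(\mu-\rho\varphi^{\od})\\ (\mu+\rho\varphi^{\od})/u&-\rho\varphi^{\ev}}dw,\\
C&=GKG^{-1}=\mat{X&-isu\\-is/u&X}.
\end{align*}
By \eqref{phi}, $\varphi^{\ev}$ is odd in $w$ with residue $1$ at $w=0$, while $\varphi^{\od}$ is even in $w$ and regular at $w=0$. Hence $\eta$ has residue $\rho\sigma_3$ at $w=0$, and
\begin{equation}\label{sym}
\eta(w+1)=\eta(w),\qquad\eta(w+\tau)=C^{-1}\eta(w)C,\qquad(-1)^*\eta=\sigma_3\eta\sigma_3 .
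\end{equation}

\begin{Lem}\label{explicit}
The loop $C$ is positive, and $\eta$ is a potential as in \eqref{potential} on $\C\setminus L$, with $\beta_j=c_j\,dw$ for non-zero real constants $c_1,c_2$. The induced parabolic bundle on $\C/L$ is stable for all $\lambda\in D_R$ if $\nu>0$. If $\nu<0$, it is unstable at $\lambda=r$ and stable elsewhere.
\end{Lem}

\begin{proof}
All entries are even on $\Sigma$, hence functions of $\lambda$, and only the branch points need attention. There $\varphi^{\ev}$ is regular and $\varphi^{\od}=-\frac{\gamma}{\chi-\kappa}+O(\chi-\kappa)$. Consider the point over $r$. By (3), either $\nu>0$ and both $u$ and $\mu+\rho\varphi^{\od}$ vanish there, or $\nu<0$ and both $1/u$ and $\mu-\rho\varphi^{\od}$ do. The zero of $u^{\pm1}$ is simple and the remaining combination has at most a simple pole, so $\eta$ and $C$ are holomorphic at $r$.

Over $0$ the function $u$ has a simple zero. The functions $\mu\pm\rho\varphi^{\od}$ have simple poles with residues independent of $w$, and these are non-zero because $\rho$ is small. As the data are real, this proves the first sentence.

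The bundle is defined by the multiplier $C\ne\pm\Id$. It is a sum of two non-isomorphic line bundles of degree $0$ if $\chi\notin\Lambda$, and a non-split extension of a line bundle of degree $0$ by itself otherwise. So its line subbundles of degree $\geq 0$ are the eigenlines of $C$, and only these can destabilize. The parabolic line is the $\rho$-eigenline of the residue, which is the first coordinate axis. It is an eigenline of $C$ exactly when $s/u=0$, that is, when $\nu<0$ and $\lambda=r$.
\end{proof}

This agrees with the sign criterion for stability in \cite[Remark 3.1]{HHS}. Let $l_1,l_2\subset T^2$ be the segments from $0$ to $\tau$ and from $1$ to $1+\tau$.

\begin{The}\label{surface}
There is a conformal CMC immersion $f\colon T^2\setminus(l_1\cup l_2)\to S^3$ with the given spectral data. Its Hopf differential is a non-zero real multiple of $dw^2$.
\end{The}

\begin{proof}
Solve $d\Psi=\Psi\eta$ on the universal covering of $\C\setminus L$, with initial value $\Id$. Let $\Gamma$ be the group of all lifts of the maps $w\mapsto\pm w+\ell$, $\ell\in L$. By \eqref{sym} and $\sigma_3C\sigma_3=C^{-1}$ we have $\Psi\circ\delta=M_\delta\Psi C_\delta$ for $\delta\in\Gamma$. Here $C_\delta$ is a word in $C$ and $i\sigma_3$, hence positive, and $\delta\mapsto\pm M_\delta$ is a homomorphism.

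Let $\lambda\in S^1$. The lifts of translations form a normal subgroup, whose image is the monodromy group of $d+\omega$. This group is unitarizable by (4), and irreducible since $2\cos2\pi\rho\ne2$. So it preserves a unique positive hermitian form $h(\lambda)$ of determinant $1$. By uniqueness all $M_\delta$ preserve $h$. Moreover $h$ is real analytic in $\lambda$, because it spans the kernel of a real analytic linear system of constant rank. After replacing $\Psi$ by $h^{1/2}\Psi$, all $M_\delta$ are unitary. Theorem \ref{dpw} and Remark \ref{gauge} now give a CMC immersion with the stated Hopf differential and with
\[
f\circ\delta=I_\delta f,\qquad I_\delta(x)=M_\delta^{\lambda_1}x(M_\delta^{\lambda_2})^{-1}.
\]
Suppose that $\delta$ corresponds to a horizontal or vertical closed line in $T^2$. Then $M_\delta$ is conjugate to $A_1^{\pm2}$ or $A_2^{\pm2}$. By (5) and Lemma \ref{unitary}(iii) it equals $-\Id$ at $\lambda_1$ and $\lambda_2$, so $I_\delta$ is the identity. The slit torus retracts onto the union of one horizontal and two vertical closed lines, so $f$ is single-valued on it.
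\end{proof}

\subsection{Closing at rational weights}
Let $z\colon T^2\to\CP^1$ be the quotient by $w\mapsto-w$, with values $0,1,\infty,m$ at $0,1,1+\tau,\tau$.

\begin{The}\label{closed}
Let $\frac12-\rho=\frac kN$ with coprime positive integers $k,N$. Then $f$ continues analytically to a branched CMC immersion of the compact Riemann surface
\[
Y^N=\frac{z}{(z-1)(z-m)}
\]
of genus $N-1$. The four points over $0,1,\infty,m$ have branch order $k-1$ and umbilic order $N-k-1$. There are no other branch points or umbilics.
\end{The}

\begin{proof}
The fundamental group of $\CP^1\setminus\{0,1,\infty,m\}$ is a subgroup of $\Gamma$. Choose standard generators $\delta_1,\dots,\delta_4$ around these four points, with product $1$, such that $\delta_1\delta_2$ and $\delta_2\delta_3$ are freely homotopic to the images of a horizontal and of a vertical closed line. By the previous proof,
\begin{equation}\label{cyclic}
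I_{\delta_1}=I_{\delta_2}^{-1}=I_{\delta_3}=I_{\delta_4}^{-1}.
\end{equation}
Near $w=0$ replace $\Psi$ by $\Psi w^{-\rho\sigma_3}$, which does not change $f$. The diagonal of the new potential is a holomorphic $1$-form in the variable $w^2$. Its lower left and upper right entries are holomorphic functions of $w^2$ times $w^{-2\rho}dw$ and $w^{2\rho}dw$, respectively. In the coordinate $y$ with $y^N=w^2$,
\[
w^{-2\rho}dw=\tfrac N2\,y^{k-1}dy,\qquad w^{2\rho}dw=\tfrac N2\,y^{N-k-1}dy .
\]
So the potential is holomorphic at $y=0$. By Theorem \ref{dpw}, $f$ is a single-valued smooth function of $y$ with the stated orders. In particular the orientation preserving isometry $I_{\delta_1}^N$ fixes a piece of surface pointwise, and so is the identity. Together with \eqref{cyclic} this shows that $f$ descends to the stated cyclic covering. The other three points are translates of $w=0$ under $\Gamma$, and $\beta_1,\beta_2$ have no zeros elsewhere. The genus follows from the Riemann--Hurwitz formula.
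\end{proof}

\begin{Rem}
If $\frac{2\rho+1}4=\frac pq$ in lowest terms, then $(N,k)=(q,q-2p)$ for odd $q$ and $(N,k)=(\frac q2,\frac q2-p)$ for even $q$. These are the numbers in \cite[Theorem 3.3]{HHS}. The unbranched case $k=1$ is $\rho=\frac{g-1}{2g+2}$ with $g=N-1$.
\end{Rem}

\section{Short time existence of the flow}\label{sec4}

It remains to solve conditions (a) and (b) of Lemma \ref{reduction}. The same argument covers both families of tori.

\begin{The}\label{main}
Consider a homogeneous CMC torus with $1\le t<\sqrt3$, or a 2-lobed Delaunay torus. For all sufficiently small $\rho\geq0$ the following holds, where uniqueness is meant among spectral data close to the torus and up to a rotation of $\lambda$.
\begin{enumerate}
\item[(i)] In the homogeneous case there are unique spectral data of weight $\rho$. Their spectral curve is $\xi^2=\lambda$.
\item[(ii)] In the Delaunay case there are unique spectral data of weight $\rho$ for each sign in condition (3). They are defined on the part over $D_R$ of a rectangular elliptic curve $y^2=\lambda(\lambda-r^\pm)(\lambda-1/r^\pm)$. For $\rho>0$ the parabolic structure is stable throughout the unit disc for the sign $+$, and unstable at exactly one point for the sign $-$.
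\end{enumerate}
The data are real, depend real analytically on $\rho$, and are those of the torus for $\rho=0$.
\end{The}

\begin{proof}
Let $\mathcal B$ be the Banach algebra of bounded holomorphic functions on the annulus $1/R<|\lambda|<R$, and let $\mathcal B_+$ be the subalgebra of those which extend to $D_R$. For $g\in\mathcal B$ let $g_-\in\mathcal B$ be the negative part of its Laurent series, and let $g^*(\lambda)=\overline{g(1/\bar\lambda)}$. By Lemma \ref{univalent}, $X_0'$ is invertible in $\mathcal B_+$. A small rotation of $\lambda$ makes $X'(0)$ real, and we can then write
\[
X=X_0+\lambda X_0'\,v,\qquad v\in V=\{v\in\mathcal B_+\mid v(0)\in\R\}.
\]
Expand $\mathcal P_\nu$ in $X$ and $\bar X$, and replace $\bar X$ by $X^*$. As $R$ is close to $1$, this makes $\mathcal P_\nu(X)$ an element of $\mathcal B$ which depends real analytically on small $(\nu,v)$. We look for the zeros of
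\[
\mathcal E(\nu,v,\theta)=\big(\lambda\mathcal P_\nu(X)\bmod\mathcal B_+,\ \ X(e^{i\theta})-X_*\big)\in\mathcal B/\mathcal B_+\times\C .
\]
The torus gives a zero $(0,0,\theta_0)$. Put $\lambda_1=e^{i\theta_0}$ and $P_0=\mathcal P_0(X_0)$.

We compute the derivative of $\mathcal E$ at this zero in a direction $(0,v,\dot\theta)$. Let $\dot P$ be the variation of $\mathcal P_0(X)$. On $S^1$ the chain rule gives
\begin{align*}
\dot P&=\partial_X\mathcal P_0\;\lambda X_0'v+\partial_{\bar X}\mathcal P_0\;\overline{\lambda X_0'v},\\
\lambda P_0'&=\partial_X\mathcal P_0\;\lambda X_0'-\partial_{\bar X}\mathcal P_0\;\overline{\lambda X_0'} .
\end{align*}
From $\mathcal P_0=(\bar\chi-\chi)/s$ and $dX=-2ts\,d\chi$ we get $\partial_{\bar X}\mathcal P_0=-1/(2t|s|^2)$. Eliminating $\partial_X\mathcal P_0$ yields
\begin{equation}\label{key}
X_0'\,\lambda\dot P=\lambda^2P_0'X_0'\,v-W\,(v+v^*),\qquad W=\frac{|X_0'|^2}{2t|s|^2}>0\ \text{ on }S^1 .
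\end{equation}
The function $W$ extends to an invertible element $W=W^*$ of $\mathcal B$. The first term on the right of \eqref{key} lies in $\mathcal B_+$, because the only pole of $P_0$ is a simple one at $0$. Up to the invertible factors $-1/X_0'$ and $\lambda_1X_0'(\lambda_1)$, the derivative is therefore
\[
(v,\dot\theta)\longmapsto\big(W(v+v^*)\bmod\mathcal B_+,\ \ v(\lambda_1)+i\dot\theta\big).
\]
This map is bijective. Indeed, its first component is the class of a given $g\in\mathcal B$ if and only if
\[
v+v^*=\frac{g_-+(g_-)^*+c_0}{W}\qquad\text{for some }c_0\in\R .
\]
For each $c_0$ this equation has exactly one solution $v\in V$, which is read off from the Laurent series. The real part of the second component then determines $c_0$, and its imaginary part determines $\dot\theta$.

By the implicit function theorem, $\mathcal E=0$ has a locally unique solution $(v,\theta)$ for all small $\nu$ of either sign, and it is real analytic in $\nu$. The same argument applies within the functions with real Laurent coefficients, so this solution is real. Hence $X(e^{-i\theta})=-X_*$, and Lemma \ref{reduction} gives existence and uniqueness. Take $\nu=\rho$ for (i) and $\nu=\pm\rho$ for (ii). In (ii) the zero $r^\pm$ of $X+1$ is real, so the curve is rectangular, and the stability statement is Lemma \ref{explicit}.
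\end{proof}

\begin{Cor}\label{cor}
For small $\rho>0$ each of these flows gives CMC immersions of the slit torus. For rational $\rho$ they continue to closed branched CMC surfaces as in Theorem \ref{closed}. Given a compact interval of initial tori, this yields for every sufficiently large genus one family of such surfaces in the homogeneous case and two in the Delaunay case, parametrized by the conformal type $\tau$.
\end{Cor}

\begin{proof}
Apply Theorems \ref{surface} and \ref{closed}. Treating $t$ as a further parameter of $\mathcal E$ shows that the solutions are locally parametrized by $(\nu,t)$, and that the existence time is locally uniform. For genus $N-1$ take $k=\frac{N-1}2$, $\frac N2-1$ or $\frac N2-2$ according as $N$ is odd, $N\equiv0$ or $N\equiv2\bmod4$. Then $k$ is coprime to $N$, and $0<\rho\le2/N$.
\end{proof}

\begin{Exa}
We recover the description of the flow from the Clifford torus, $t=1$, given in \cite[Example 4.1]{HHS}. Pulling back $\hat\nabla^{\chi,\alpha}$ by $w\mapsto iw$ gives $\hat\nabla^{-i\chi,i\alpha}$. So $(-i\chi(i\xi),i\alpha(i\xi))$ are again spectral data, and uniqueness gives $\chi(i\xi)=i\chi(\xi)$. By reality $\chi(i\bar\xi)=i\overline{\chi(\xi)}$. Since $\chi_*=i\bar\chi_*$ and $\chi$ is injective, $\{\lambda_1,\lambda_2\}=\{\pm i\}$. Thus all surfaces of this flow are minimal.

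Now conjugate $\hat\nabla^{\chi,\alpha}$ by the matrix $G$ with $u=\chi$. The result differs from $d+\eta$ by a positive gauge. Up to a constant diagonal unitary gauge, it is invariant under complex conjugation combined with $(w,\lambda)\mapsto(\bar w,\bar\lambda)$ or with $(w,\lambda)\mapsto(i\bar w,-\bar\lambda)$. By uniqueness of $h$ and of the factorization, both reflections preserve the metric. Hence the diagonal lines through $L$ are geodesics. They are also asymptotic lines, since the Hopf differential is real, and so they are mapped to great circles. The square with vertices $0,\frac{1-i}2,1,\frac{1+i}2$ therefore becomes a minimal disc bounded by a geodesic quadrilateral, as in Lawson's construction \cite{L}.
\end{Exa}

\end{document}
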